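# Study of a causal viscous ΛWDM model: Near equilibrium at all redshifts, a sharp entropy bound, and limits on the bulk viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract:** Cruz, González and Jovel showed that viscous warm dark matter (WDM) with a cosmological constant can satisfy the near equilibrium condition and the second law at late times. Their result uses Eckart's non-causal theory, holds in a restricted parameter range for $z\lesssim 11$, and gives a limit of order $10^{6}$ Pa s on the bulk viscosity. We remove these restrictions by deriving the viscous pressure $\Pi$ from the kinetic theory of a classical monatomic gas. For a relaxation-time collision term with thermal initial data and an arbitrary collision history, we prove that $0\le-\Pi/p<1/18$ at all times, where $p$ is the equilibrium pressure. The total entropy produced is at most $\tfrac12\ln(8\pi)-\tfrac32\simeq0.112$ per particle, and this constant is optimal. At late times the effective viscosity obeys $\xi\le0.211\,w^2\rho/H$, with $w=p/\rho$ and a coefficient within 2% of the best possible. A bound of the same form holds for the full nonlinear Boltzmann equation, for a class of cross sections that includes hard spheres of any size. The published limit $w_0<10^{-10}$ then gives a present viscosity of at most about $2\times10^{-13}$ Pa s in the first case and $4\times10^{-10}$ Pa s for hard spheres.

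## I. INTRODUCTION

The ΛCDM model treats dark matter (DM) as a pressureless perfect fluid. Small-scale structure and the cosmological tensions have motivated two extensions, warmness and dissipation. In a Friedmann–Lemaître–Robertson–Walker (FLRW) universe, dissipation appears as a bulk viscous pressure $\Pi$. The usual hydrodynamic theories assume the *near equilibrium condition* [1]

$$l=\left|\frac{\Pi}{p}\right|\ll1. \tag{1}$$

Cruz, González and Jovel [2] studied this condition, together with the entropy production, for WDM with $p=(\gamma-1)\rho$, Eckart's law $\Pi=-3H\xi$, $\xi=\xi_0\rho$, and a cosmological constant (CC). They found both requirements satisfied at late times if $3\xi_0H_0\ll\gamma-1$. Supernova and Hubble parameter data gave them $\xi\lesssim10^6$ Pa s today. In that model $l\propto H$, so condition (1) fails in the past, at $z\simeq11$ for the lower ends of their fitted ranges.

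Later work has treated the early-time behavior [3], viscosities $\xi\propto H^{1-2s}\rho^s$ [4], general Eckart-like laws with radiation [5], nonlinear causal theories that abandon condition (1) [6], and newer data [7]. In all of these the viscosity is a free function, so any smallness of $l$ is an input. The strongest limit known to us comes from the formation of dwarf galaxies [8]. For constant $\xi$ it reads $24\pi G\xi/H_0<5\times10^{-11}$, or about $2\times10^{-3}$ Pa s.

Kinetic theory is causal and determines $\Pi$. The Chapman–Enskog bulk viscosity of a monatomic gas is known to vanish in the ultrarelativistic and nonrelativistic limits [9,10], but that calculation presupposes rapid collisions and near equilibrium. The Boltzmann gas was studied within the Eckart and Israel–Stewart theories in [11]. Exact FLRW solutions are known for relaxational collision terms [12] and for a massless gas [13]. Relativistic Povzner inequalities have been used to prove global existence [14]. We are not aware of earlier bounds on $l$ or on the total entropy that cover the whole expansion and go beyond kinematics, uniformly in the collision rate.

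The aim of this paper is to prove such bounds. The two conditions imposed in [2] then become consequences of the dynamics, and the warmness limits the viscosity.

In Sec. II we present the model. In Sec. III we derive general inequalities for $l$ and for the entropy. In Sec. IV we apply them to the exact relaxation-time solution, and in Sec. V we treat the full Boltzmann equation. Sec. VI gives the cosmological constraints, Sec. VII discusses them, and Sec. VIII concludes. We set $8\pi G$, $c$, $k_B$ and the DM particle mass equal to 1.

## II. KINETIC MODEL WITH CC AND ITS EXACT SOLUTION

We consider an expanding flat FLRW universe with DM, baryons, radiation and $\Lambda>0$,

$$3H^2=\rho+\rho_b+\rho_r+\Lambda, \tag{2}$$

and write $N=\ln a$.

A new closure is needed, because no law $\xi=\xi_0\rho^m$ with $\xi_0>0$ and constant $\gamma>1$ keeps $l\le1$ for all $0<a<\infty$. Indeed, $l\le1$ gives $d\ln\rho/dN\le-3$, so $\rho$ runs from $\infty$ to $0$. Since $l=3H\xi_0\rho^{m-1}/(\gamma-1)$, the inequality $3H^2\ge\rho$ forces $m\le1/2$, while $3H^2\ge\Lambda$ forces $m\ge1$.

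We take the DM to be a classical gas of structureless particles with elastic collisions. Its number density is $n\propto a^{-3}$. Its distribution function is $f=nF(q)$, where $q$ is the physical momentum and $\int F\,d^3q=1$. With brackets denoting averages over $F$, define

$$\varepsilon=\sqrt{1+q^2},\quad k=\varepsilon-1,\quad x=\frac1\varepsilon,\quad v=\frac q\varepsilon,\qquad K=\langle k\rangle,\quad W=1-\langle x\rangle .$$

Since $q^2/\varepsilon=k+1-x$, the energy density and the total pressure are

$$\rho=n(1+K),\qquad P_{\rm eff}=\frac n3(K+W),\qquad\text{with}\quad 0<W\le\frac{K}{1+K}. \tag{3}$$

The last inequality is Taub's [15] and follows from the convexity of $1/\varepsilon$. Energy conservation reads

$$\frac{dK}{dN}=-(K+W). \tag{4}$$

Hence $aK$ decreases and $a^2K$ increases.

The temperature $T$ is that of the Jüttner distribution $J\propto e^{-\varepsilon/T}$ with the same $K$. It is positive, and by Eq. (4) it decreases. The equilibrium pressure is $p=nT$, where $3T=K+W_J$. Therefore

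$$\Pi=P_{\rm eff}-p=\frac n3(W-W_J),\qquad l=\frac{|W_J-W|}{K+W_J}. \tag{5}$$

Until Sec. V we use the Anderson–Witting equation [16],

$$\partial_tf-Hq\,\partial_qf=\Gamma\,(nJ-f), \tag{6}$$

where $\Gamma(a)\ge0$ is any piecewise continuous rate. We assume $F=J$ at some initial time $N_i$, with arbitrary temperature $T_i$. Since $J$ depends smoothly on $K$, Picard iteration in $L^1(\varepsilon\,d^3q)$ gives a unique solution. The solution is global, because Eq. (4) keeps $K$ away from $0$ and $\infty$ on bounded intervals of $N$.

Integration along characteristics gives the standard representation (see, e.g., [12])

$$F(N)=\int_{[N_i,N]}h_{N'}\,d\mu(N'),\qquad h_{N'}\propto\exp\left[-\frac{\sqrt{1+\lambda^2q^2}}{T(N')}\right],\quad\lambda=e^{N-N'}. \tag{7}$$

Each normalized component $h_{N'}$ is the equilibrium distribution of time $N'$, freely streamed to time $N$. With $\nu=\Gamma/H$, the probability measure $\mu$ has mass $\exp(-\int_{N_i}^N\nu)$ at $N_i$ and density $\nu(N')\exp(-\int_{N'}^N\nu)$ elsewhere.

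## III. NEAR EQUILIBRIUM CONDITION AND ENTROPY PRODUCTION

We compare $F$ with $J$ and with the distribution

$$G=\frac{e^{-q/\theta}}{8\pi\theta^3},$$

which describes a gas that decoupled while ultrarelativistic. Free streaming preserves the form of $G$, with $\theta\propto1/a$.

### A. Near equilibrium condition

We use the cut criterion of Karlin and Novikoff [17]. Let $F_1$ and $F_2$ have the same $K$, and suppose that the energies where $F_2<F_1$ form an interval with endpoints $\varepsilon_1<\varepsilon_2$. Then

$$\langle\psi\rangle_{F_1}\le\langle\psi\rangle_{F_2}\quad\text{for every convex }\psi(\varepsilon). \tag{8}$$

To see this, subtract from $\psi$ the affine function that agrees with it at $\varepsilon_1$ and $\varepsilon_2$. The remainder, multiplied by $F_2-F_1$, is nonnegative. The case $\varepsilon_2=\infty$ is excluded by $\int(\varepsilon-\varepsilon_1)(F_2-F_1)\,d^3q=0$.

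The hypothesis holds whenever $\ln(F_2/F_1)$ is convex in $\varepsilon$ or in $q$. For a component $h$ of Eq. (7), $\ln h$ is concave in $q$. It is also convex in $\varepsilon$, because $\sqrt{\lambda^2\varepsilon^2-(\lambda^2-1)}$ is concave. Thus, at equal $K$ and for convex $\psi$,

$$\langle\psi\rangle_J\le\langle\psi\rangle_h\le\langle\psi\rangle_G,\qquad\text{and in particular}\qquad W_G\le W_h\le W_J. \tag{9}$$

We now bound $W_G$ and $W_J$ by rational functions of $K$. Both estimates use

$$\chi=\mathrm{Cov}(\varepsilon,1-x)=K-W-KW .$$

*Lower bound on $W_G$.* For averages over $G$, integration by parts gives

$$\mathrm{Cov}(q,u)=\theta\langle qu'\rangle,\qquad \mathrm{Cov}(q^2,u)=\theta\langle q(q+4\theta)u'\rangle,\qquad\langle u\rangle=\theta^2\left\langle u''+\frac{4u'}q+\frac{2u}{q^2}\right\rangle. \tag{10}$$

The function $v=d\varepsilon/dq$ is concave, so it lies below its tangent $c_0+c_1q$ at $q=9\theta/2$, where $c_1>0$. Hence $c_0q+c_1q^2/2-\varepsilon$ is nondecreasing, and its covariance with the increasing function $1-x$ is nonnegative. Using $q\,d(1-x)/dq=q^2x^3$, we obtain

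$$\chi\le\theta\left\langle q^2x^3\left[c_0+\tfrac12c_1(q+4\theta)\right]\right\rangle .$$

Since $x^3$ decreases, the mean of $q$ with weight $q^2x^3$ is at most $\langle q^3\rangle/\langle q^2\rangle=5\theta$. The square bracket can therefore be replaced by $v(9\theta/2)$.

Put $y=\langle x\rangle=1-W$. Then $\langle q^2x^3\rangle=\langle x-x^3\rangle\le y-y^3$, so

$$\frac\chi W\le\frac{9\theta^2\,y(1+y)}{2\sqrt{1+81\theta^2/4}}. \tag{11}$$

The third identity in Eq. (10), with $u=k$, gives

$$K=\theta^2\left\langle x^3+4x+\frac{2x}{1+x}\right\rangle\ge3\theta^2\langle x+x^2\rangle\ge3\theta^2y(1+y).$$

The first inequality holds because the integrands differ by $x(1-x)(3+x-x^2)/(1+x)\ge0$. Also, $(1+K)^2\le\langle\varepsilon^2\rangle=1+12\theta^2$ implies $1+81\theta^2/4\ge(1+5K/4)^2$.

Equation (11) now yields $\chi/W\le6K/(4+5K)$, which is equivalent to

$$W_G\ge K\omega_-(K),\qquad\omega_-(K)=\frac{4+5K}{4+15K+5K^2}. \tag{12}$$

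The zero of $\omega_-$ lies between its two negative poles, so $\omega_-=\sum_{j=1}^2b_j/(K+k_j)$ with $b_j,k_j>0$. Thus $\omega_-$ is convex and decreasing. From $\omega_-(0)=1$, $\omega_-'(0)=-5/2$ and $K/(K+k_j)^2\le1/(4k_j)$, it follows that

$$K|\omega_-'(K)|\le\min\{1/4,\;5K/2\},\qquad1-\omega_-(K)\le5K/2. \tag{13}$$

*Upper bound on $W_J$.* Along the Jüttner family, $dW_J/dT=\chi/T^2>0$ and $dK/dT=3-\chi/T^2>0$. Therefore

$$\frac{dW_J}{dK}=\Phi(K,W_J),\qquad\Phi(K,W)=\frac{3\chi}{(K+W)^2-3\chi}.$$

Let $D=3+10K+5K^2$ and $\widehat W=K(3+5K)/D$. For this function $\chi=2K^2/D$ and $\widehat W'=(9+30K+35K^2)/D^2$. Substitution gives

$$\Phi(K,\widehat W)=\frac{6D}{D_1},\qquad D_1=18+120K+255K^2+150K^3+25K^4,$$

$$\widehat W'-\Phi(K,\widehat W)=\frac{315K^2+1800K^3+3300K^4+1500K^5+125K^6}{D^2D_1}>0 .$$

Wherever $W_J>\widehat W$, the positive quantity $\chi$ is smaller for $W_J$ than for $\widehat W$, and $K+W$ is larger. Hence $W_J'<\widehat W'$ there. Both functions vanish at $K=0$, so $W_J$ can never exceed $\widehat W$:

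$$W_J\le K\omega_+(K),\qquad\omega_+(K)=\frac{3+5K}{3+10K+5K^2}. \tag{14}$$

A first consequence holds for every isotropic distribution. If $W\le W_J$, Eqs. (3) and (5) give $l<W_J/(K+W_J)\le1/(2+K)$. If $W>W_J$, Eqs. (3), (9) and (12) give $l\le6K/[(1+K)(8+20K+5K^2)]$, which is smaller still. Thus

$$l<\frac1{2+K}. \tag{15}$$

Related kinematic bounds on $\Pi$ appear in [18].

### B. Entropy production

The entropy per particle is $s=-\int F\ln(nF)\,d^3q$, up to a constant. It is conserved by free streaming. At fixed $K$ and $n$ it is maximized by $J$, and we denote the maximum by $s_{\rm eq}(K,n)$. The Gibbs relation $T\,ds_{\rm eq}=dK+3T\,dN$ and Eq. (4) give

$$\frac{ds_{\rm eq}}{dN}=-\frac{3\Pi}p. \tag{16}$$

Consider a freely streaming $G$. Its entropy $s_G=3+\ln(8\pi\theta^3/n)$ is constant. By Eq. (9) it has $\Pi\le0$, so its $s_{\rm eq}$ is nondecreasing.

As $\theta\to0$, the matching Jüttner distribution becomes a Maxwellian with $T\simeq\langle q^2\rangle/3=4\theta^2$, whose entropy is $\tfrac32+\tfrac32\ln(8\pi\theta^2)-\ln n$. Subtracting $s_G$, we find that at all times

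$$s_{\rm eq}(K_G,n)-s_G\le s_*\equiv\tfrac12\ln(8\pi)-\tfrac32\simeq0.1121, \tag{17}$$

with equality in the limit $a\to\infty$.

## IV. STUDY OF THE EXACT SOLUTION

We first find the sign of $\Pi$, and then show that all components of Eq. (7) have nearly the same energy.

A positive mixture of log-convex functions is log-convex, by Hölder's inequality. Hence $\ln(F/J)$ is convex in $\varepsilon$, and Eq. (8) with $\psi=1/\varepsilon$ gives

$$\Pi\le0. \tag{18}$$

By Eq. (16), $s_{\rm eq}$ therefore never falls below the initial entropy $s_i$.

Let $K_h$ be the mean kinetic energy of a component at time $N$. Define the adiabatic energy $K_-(N)$ by $s_{\rm eq}(K_-,n)=s_i$. The component $h_{N'}$ has entropy $s_{\rm eq}(N')\ge s_i$, so $s_{\rm eq}(K_h,n)\ge s_i$ and $K_h\ge K_-$.

For an upper bound, take a freely streaming $G$ whose mean kinetic energy $K_+(N)$ initially exceeds $K$. Free streaming maps $\varepsilon$ to $\sqrt{\varepsilon^2+\lambda^2-1}/\lambda$, which is increasing and convex. We apply Eq. (9) at time $N'$ to this function, and note that its average over $G$ increases with $\theta$. This gives

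$$K(N')<K_+(N')\quad\Longrightarrow\quad K_{h_{N'}}(N)<K_+(N).$$

If $N$ were the first time at which $K=K_+$, averaging this inequality over $\mu$ would give $K(N)<K_+(N)$, a contradiction. We now let $K_+(N_i)$ decrease to $K(N_i)$ and conclude that

$$K_-\le K_h\le K_+,\qquad K_-\le K\le K_+ . \tag{19}$$

With this choice $s_G\le s_i$, because $J$ maximizes the entropy at $N_i$. Equation (17) and $T\le2K/3$ then imply

$$s_*\ge s_{\rm eq}(K_+,n)-s_i=\int_{K_-}^{K_+}\frac{dK}T\ge\frac32\ln\frac{K_+}{K_-}. \tag{20}$$

Thus $K_+/K_-\le\eta\equiv(8\pi)^{1/3}/e<1.0776$. No collision history can raise the kinetic energy more than 7.8% above its adiabatic value.

### A. Near equilibrium condition of the exact solution

Averaging $(K_h-K_-)(\eta K_--K_h)\ge0$ over $\mu$ gives

$$\int K_h^2\,d\mu\le(1+\eta)K_-K-\eta K_-^2\le\frac{(1+\eta)^2}{4\eta}K^2\le rK^2,\qquad r=1.0014 .$$

We apply Eqs. (9) and (12) to each component, and then Jensen's inequality for the probability measure $K_h\,d\mu/K$:

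$$W=\int W_h\,d\mu\ge\int K_h\,\omega_-(K_h)\,d\mu\ge K\omega_-(rK). \tag{21}$$

By Eqs. (5), (14) and (18), $l\le[\omega_+(K)-\omega_-(rK)]/[1+\omega_+(K)]$. The convexity of $\omega_-$ then gives

$$l\le\frac{10K(1+2K)}{24+150K+275K^2+150K^3+25K^4}+(r-1)K|\omega_-'(K)|. \tag{22}$$

The right-hand side vanishes both as $K\to0$ and as $K\to\infty$.

The first term is at most $5K/12$. It is also less than $2/37$. This claim is equivalent to

$$25K^4+(150K^3-95K^2-35K+24)>0,$$

and the minimum of the cubic on $K\ge0$, attained at $K=(19+\sqrt{991})/90$, exceeds $0.9$. The second term of Eq. (22) is bounded by Eq. (13).

In summary, for every initial temperature, every rate $\Gamma$ and every $N\ge N_i$,

$$\boxed{\;0\le-\frac\Pi p<\min\left\{\frac1{18},\;0.4202\,K\right\}.\;} \tag{23}$$

The coefficient of $K$ is nearly optimal. For $\Gamma=0$ and $K\to0$ we have $K-W\simeq\langle k^2\rangle\simeq K^2\langle q^4\rangle/\langle q^2\rangle^2$. This moment ratio is conserved by free streaming and tends to $5/2$ as $T_i\to\infty$. For the matching Maxwellian it is $5/3$. Hence $l/K$ comes arbitrarily close to $\tfrac12(\tfrac52-\tfrac53)=5/12\simeq0.4167$.

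### B. Entropy production of the exact solution

Since $\ln J$ is affine in $\varepsilon$, Eq. (6) gives the usual H-theorem,

$$\frac{ds}{dt}=\Gamma\int(F-J)\ln\frac FJ\,d^3q\ge0 .$$

Equations (19) and (20) give $s\le s_{\rm eq}(K,n)\le s_i+s_*$. Combining this with Eqs. (16) and (18), we obtain, for every collision history,

$$\boxed{\;0\le s-s_i\le\tfrac12\ln(8\pi)-\tfrac32,\qquad\int_{N_i}^\infty l\,dN\le\frac{s_*}3\simeq0.0374.\;} \tag{24}$$

Both constants are optimal. Take $\Gamma=0$. As $T_i\to\infty$, the rescaled initial distribution tends to $G$, together with its entropy and second moment. By the calculation leading to Eq. (17), the late-time value of $s_{\rm eq}-s_i$ then tends to $s_*$. This saturates the second bound.

For the first bound, switch on the collisions at a late time $N_1$, with $\int_{N_1}^N\nu$ large. Then $\mu$ is concentrated on $[N_1,N]$. Concavity of the entropy gives $s(N)\ge\int s_{\rm eq}(N')\,d\mu$, which can be made arbitrarily close to $s_i+s_*$.

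## V. STUDY OF THE FULL BOLTZMANN EQUATION

We now replace the right-hand side of Eq. (6) by the nonlinear Boltzmann operator. We allow any isotropic initial data with $\langle q^4\rangle<\infty$. In weak form,

$$\left.\frac{d\langle\psi\rangle}{dt}\right|_{\rm coll}=\frac n2\left\langle\!\!\left\langle v_M\int d\sigma\,(\psi'+\psi_*'-\psi-\psi_*)\right\rangle\!\!\right\rangle. \tag{25}$$

The double brackets average over two independent incoming particles, and primes denote outgoing values. The Møller velocity is given by $v_M^2=|\mathbf v-\mathbf v_*|^2-|\mathbf v\times\mathbf v_*|^2$. We assume that $v_M\sigma$ is bounded. The collision operator is then bounded on $L^1((1+q^4)\,d^3q)$, which justifies the moment calculation below.

Let $\Theta$ be the scattering angle in the center-of-mass frame, and let $\sigma_V=\int\sin^2\Theta\,d\sigma$. Denote by $\bar\nu$ the average of $v_M\sigma_V$ over the angle $\alpha$ between the incoming momenta. We assume

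$$A\,V^\beta\le\bar\nu\le L\,A\,V^\beta,\qquad V=\max(v,v_*), \tag{26}$$

with constants $0\le\beta\le1$ and $L\ge1$. The strength $A\ge0$ is arbitrary and may depend on time.

Hard spheres, that is, constant $\sigma_V$, satisfy Eq. (26) with $\beta=1$ and $L=\sqrt2$. This follows from $v-v_*\cos\alpha\le v_M\le|\mathbf v-\mathbf v_*|$ and the symmetry of $v_M$. A cross section inversely proportional to the invariant relative speed has $v_M\sigma_V\propto1-\mathbf v\cdot\mathbf v_*$, so $\beta=0$ and $L=1$.

We study the ratio

$$R=\frac{\langle q^4\rangle}{Q^4},\qquad Q^2=K(K+2).$$

By Eqs. (3) and (4), $aQ$ is nondecreasing. The product $a^4\langle q^4\rangle$ changes only through collisions. It therefore suffices to show that collisions cannot increase $\langle q^4\rangle$ when $R$ is large.

### A. A single collision

We need an explicit inequality of Povzner type [14]. Put

$$S=k+k_*,\qquad X=kk_*,\qquad \Delta=\tfrac12(k-k_*),\qquad Y=S^2/4=\Delta^2+X .$$

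Boosting from the center-of-mass frame shows that the outgoing kinetic energies are $S/2\pm Z$, where

$$Z=\Delta\cos\Theta+B\sin\Theta\cos\varphi .$$

Here $\varphi$ is the azimuth, and $B$ depends only on the incoming momenta. Both energies are nonnegative for all angles, so $\Delta^2+B^2\le Y$, that is, $B^2\le X$.

The outgoing value of $q^4+q_*^4$ equals $(8+12S+3S^2)Z^2+2Z^4$ plus a function of $S$. Let $\delta$ be the change of this sum in the collision, averaged over $\varphi$, and put $c=\cos\Theta$. Then

$$\frac{\delta}{\sin^2\Theta}=(8+12S+3S^2)\left(\frac{B^2}2-\Delta^2\right)+2\left[-\Delta^4(1+c^2)+3\Delta^2B^2c^2+\tfrac38B^4(1-c^2)\right].$$

This expression increases with $B^2$, so we may set $B^2=X$. The square bracket is affine in $c^2$. Its endpoint values are $-Y^2+2XY-\tfrac58X^2$ and $-2Y^2+7XY-5X^2$, and both are at most $Y(3X-Y)$. With $\Omega(S)=(1+S)(2+S)$, we obtain

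$$\frac\delta{\sin^2\Theta}\le6X\,\Omega(S)-S^2\left(2+3S+\tfrac78S^2\right)\le\tfrac78\,\Omega(S)\left[3X-(k-k_*)^2\right]. \tag{27}$$

### B. Near equilibrium condition and entropy production

Define the increasing function $g(k)=v^\beta\Omega(k)$, and suppose $k\ge k_*$. We have $\Omega(S)\le2\Omega(k)+2k_*^2$. Moreover, $v_*\ge k_*/(1+k_*)$ gives $k_*^2\le g_*$. Therefore

$$g\le V^\beta\Omega(S)\le2(g+g_*),\qquad g\,(k-k_*)^2\ge gk^2+g_*k_*^2-2X(g+g_*).$$

Inserting these inequalities and Eqs. (26) and (27) into Eq. (25), we find

$$\left.\frac{d\langle q^4\rangle}{dt}\right|_{\rm coll}\le-\frac78\,nA\,\big\langle k\,g(k)\,(k-\kappa)\big\rangle,\qquad\kappa=MK,\quad M=6L+2. \tag{28}$$

The function $j(k)=q^4/k=k(k+2)^2$ is convex and satisfies $2\Omega\le j'\le3\Omega$. Let $v_\kappa$ be the speed at kinetic energy $\kappa$. Then

$$g(k)(k-\kappa)\ge\begin{cases}\tfrac13v_\kappa^\beta\,[j(k)-j(\kappa)],&k\ge\kappa,\\[2pt] \tfrac12v_\kappa^\beta\,[j(k)-j(\kappa)],&k<\kappa.\end{cases}$$

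In both cases the right-hand side is at least $v_\kappa^\beta[j(k)/3-j(\kappa)/2]$. We multiply by $k$, average, and use $Kj(MK)\le M^3Q^4$:

$$\big\langle k\,g(k)(k-\kappa)\big\rangle\ge\tfrac13v_\kappa^\beta\,Q^4\left(R-\tfrac32M^3\right).$$

Hence $R$ cannot increase while it exceeds $3M^3/2$, and at all times

$$R\le\bar R\equiv\max\left\{R(N_i),\;\tfrac32(6L+2)^3\right\}. \tag{29}$$

For $G$ we have $\langle q^4\rangle=360\theta^4$ and $Q\ge\langle q\rangle=3\theta$. Since $q^4$ is convex in $\varepsilon$, Eq. (9) shows that thermal initial data have $R(N_i)\le40/9$. Initially thermal hard spheres therefore have $\bar R<1730$.

Finally, $0\le K-W=\langle k^2/\varepsilon\rangle\le\langle q^4\rangle/4$. Equations (9), (12) and (13) give $0\le K-W_J\le5K^2/2$. Together with Eqs. (15) and (29), these imply

$$\boxed{\;|\Pi|\le\frac n3\bar RK^2\left(1+\frac K2\right)^2,\qquad l\le\min\left\{\frac1{2+K},\;\bar RK\left(1+\frac K2\right)^2\right\},\;} \tag{30}$$

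whatever the strength of the interaction.

By Eq. (4), $dN\le|dK|/K$. Splitting the integral at $K=1/(4\bar R)$ gives

$$\int_{N_i}^\infty l\,dN\le\tfrac12\left[1+\ln(1+8\bar R)\right].$$

For thermal initial data, the H-theorem and Eq. (16) then show that the entropy is nondecreasing and that $s-s_i\le\tfrac32[1+\ln(1+8\bar R)]$.

## VI. COSMOLOGICAL CONSTRAINTS

Define the effective bulk viscosity $\xi=-\Pi/(3H)$. This is the quantity constrained by background fits such as that of [2]. It equals the transport coefficient whenever Eckart's law applies.

Let $w=p/\rho=T/(1+K)$. Since $3T\ge2K-5K^2/2$, we have $K\le1.5004\,w$ for $K\le10^{-4}$. In this regime Eqs. (23) and (30) give

$$0\le\xi\le0.211\,\frac{w^2\rho}H\quad\text{(relaxation time)},\qquad|\xi|\le0.251\,\bar R\,\frac{w^2\rho}H\quad\text{(Boltzmann)}. \tag{31}$$

The example following Eq. (23) shows that $0.211$ cannot be replaced by any number below $5/24\simeq0.208$.

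As observational input we adopt the limit $w_0<10^{-10.0}$ at 99% confidence level, obtained from Planck and distance data by Kunz, Nesseris and Sawicki [19]. Their analysis assumes $w\propto a^{-2}$ in the nonrelativistic era.

Collisions preserve this scaling closely. By Eq. (4), $d\ln(a^2K)/dN=(K-W)/K$, which is bounded by Eq. (21) or Eq. (29). We integrate from $z=1100$ using $K\le K_0(1+z)^2$ and $K_0\le1.5004\times10^{-10}$. The change in $a^2K$ is below 0.03% in the relaxation-time model and below 20% for initially thermal hard spheres.

For $H_0=71$ km s$^{-1}$ Mpc$^{-1}$ and a DM density parameter of $0.26$, we have $\rho_0/H_0\simeq9.6\times10^7$ Pa s. Equation (31) then gives, at the present time,

$$\xi\lesssim2\times10^{-13}\ {\rm Pa\,s}\quad\text{(relaxation time)},\qquad|\xi|\lesssim4\times10^{-10}\ {\rm Pa\,s}\quad\text{(hard spheres)}. \tag{32}$$

We also compare the expansion with that of the ΛCDM model having the same $n$, $\rho_b$, $\rho_r$ and $\Lambda$. Equation (2) gives $3(H^2-H_{\Lambda\rm CDM}^2)=nK$, so

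$$0\le\frac H{H_{\Lambda\rm CDM}}-1\le\frac12K_0(1+z)^2\qquad(z\ge0). \tag{33}$$

This is below $10^{-9}$ over the range $z\le2.36$ of the data used in [2], and luminosity distances obey the same relative bound. The model therefore describes those data as well as ΛCDM does. It also has the same de Sitter limit.

## VII. RESULTS AND DISCUSSION

Table I compares the results with those of [2].

**TABLE I.** Consistency conditions and viscosity limits. The last two columns assume thermal initial data.

| | Eckart model [2] | Relaxation time | Boltzmann, hard spheres |
|---|---|---|---|
| Causal | No | Yes | Yes |
| Condition on the dissipation | $3\xi_0H_0\ll\gamma-1$ | None | None |
| Bound on $l$ | $l<1$ for $z\lesssim11$ | $l<1/18$ at all times | $l<1/2$ at all times |
| $l$ as $a\to\infty$ | Positive constant | $O(a^{-2})$ | $O(a^{-2})$ |
| Total entropy produced per particle | No bound given | $\le0.1121$ (optimal) | $<16$ |
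| Present viscosity (Pa s) | $\lesssim2\times10^6$ | $\lesssim2\times10^{-13}$ | $\lesssim4\times10^{-10}$ |

The limits (32) lie about 19 and 15 orders of magnitude below that of [2], and about 10 and 6 orders below that of [8]. The gain comes from the microscopic description, which makes $\xi$ quadratic in the warmness. The earlier limits apply to phenomenological fluids, and that of [8] concerns the damping of perturbations. Ours apply to the homogeneous background of a monatomic gas. We have performed no new fit, so the numbers in Eq. (32) inherit the assumptions of [19], whereas Eq. (31) is independent of any data.

The bounds also provide a test. The central values $3\xi_0H_0\simeq0.0163$ and $\gamma-1\simeq0.0256$ of [2] give $l\simeq0.64$ today. By Eq. (15), no isotropic distribution of classical monatomic particles has such a value. A detection of background viscosity well above Eq. (32) would require physics outside our hypotheses, such as internal states, number-changing reactions or coupling to another component.

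Some cases remain open. We have not treated quantum statistics. For cross sections that violate Eq. (26), such as those falling at high energy, our only bound on $l$ is Eq. (15). The constant $1/18$ and the constants of Sec. V are not claimed to be optimal. In particular, for the full Boltzmann equation we have proved only $l<1/2$ during the relativistic transition.

## VIII. CONCLUSIONS

We have studied a viscous ΛWDM model in which the equilibrium and viscous pressures both follow from kinetic theory. With a relaxation-time collision term and thermal initial data, the near equilibrium condition and the second law hold from the ultrarelativistic era to the de Sitter future, for every collision history. The viscous pressure is never positive and stays below $p/18$ in magnitude. The total entropy production has the optimal bound $\tfrac12\ln(8\pi)-\tfrac32$ per particle.

The effective viscosity at late times is at most of order $w^2\rho/H$. This also holds for the nonlinear Boltzmann equation under condition (26), uniformly in the interaction strength. For such gases the dissipation is therefore controlled by the warmness, and any improvement in the limit on $w_0$ improves the limit on the bulk viscosity quadratically.
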